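\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Ordered superorthogonality by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^4$ reverse square function inequality of Cushman, Demeter and Wu for ordered superorthogonal families. One rotation turns their quartic identity into a bilinear estimate, and two pointwise consequences of the triangle inequality finish the argument. No Fourier analysis is used. The loss for $N$ functions drops from $(1+\log N)^2$ to $(1+\log N)^{3/2}$, and the original loss suffices for the maximal partial sum.

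For the canonical sectors of the light cone in $\R^3$, the bilinear estimate has no logarithm. The sharp $(1+\log N)^{1/4}$ square function estimate then follows from a Whitney decomposition. In an independent last section, we shorten the same authors' proof of diameter-free decoupling for the parabola.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs in \cite{CDW2}, where Cushman, Demeter and Wu establish an abstract $L^4$ inequality, two estimates for the cone, and a decoupling inequality for the parabola. Our main concern is the abstract inequality, so we start there.

\smallskip

A family of functions is superorthogonal when prescribed products of its members and their conjugates have integral zero; see the survey \cite{Pierce}. Gressman, Pierce, Roos and Yung \cite{GPRY} showed that the sum is bounded in $L^4$ by the square function if this happens for every product $f_if_j\overline{f_kf_l}$ with four distinct indices. The discovery in \cite{CDW2} is that, at a logarithmic price, nothing need be assumed about products in which the conjugated and unconjugated indices alternate. We prove this in a stronger form.

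\begin{theorem}\label{main}
Assume that $f_1,\ldots,f_N\in L^4(X,\mu)$ satisfy
\begin{equation}\label{hyp}
 \int_X f_if_j\overline{f_kf_l}\,d\mu
 =\int_X f_if_l\overline{f_jf_k}\,d\mu=0
 \qquad(i<j<k<l),
\end{equation}
and write $S=(\sum_n|f_n|^2)^{1/2}$. Then, with $C$ absolute,
\begin{align}
 \Big\|\sum_{n=1}^Nf_n\Big\|_4&\le C(1+\log N)^{3/2}\|S\|_4,\label{sum}\\
 \Big\|\max_{k\le N}\Big|\sum_{n=1}^kf_n\Big|\,\Big\|_4&\le C(1+\log N)^{2}\|S\|_4.\label{max}
\end{align}
\end{theorem}

\begin{remark}\rm
Theorem 1.1 of \cite{CDW2} is \eqref{sum} with exponent $2$, so it follows from either of our two inequalities. By \cite[Proposition 4.3 and Remark 4.4]{CDW2}, the exponent in \eqref{sum} cannot be smaller than $1/4$. We do not determine its best value.
\end{remark}

\subsection{Applications to the light cone}

As in \cite{CDW2}, we use the coordinates $\Phi(r,t,u)=(r,rt,rt^2+u)$, in which the cone is $u=0$. The first application is \cite[Corollary 1.3]{CDW2}, with the exponent $2$ lowered to $3/2$.

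\begin{corollary}\label{cor}
Let $a,w>0$. Let $I_1,\ldots,I_N$ be compact intervals of length at least $w$ with disjoint interiors, listed from left to right. If $f_n\in L^4(\R^3)$ and, in the sense of distributions,
\begin{equation}\label{sector}
 \supp(\wh f_n)\subset\{\Phi(r,t,u):r\ge a,\ t\in I_n,\ |u|\le rw^2\},
\end{equation}
then \eqref{sum} and \eqref{max} hold with an absolute constant.
\end{corollary}

The second is the sharp form \cite[Theorem 1.4]{CDW2} of the square function estimate of Guth, Wang and Zhang \cite{GWZ}.

\begin{theorem}\label{cone}
Let $\delta=1/N$, and let $f_1,\ldots,f_N$ be Schwartz functions with
\[
 \supp(\wh f_n)\subset\{\Phi(r,t,u):1\le r\le2,\ (n-1)\delta\le t\le n\delta,\ |u|\le\delta^2\}.
\]
Then $\|\sum_nf_n\|_4\le C(1+\log N)^{1/4}\|S\|_4$, with $C$ absolute.
\end{theorem}

Our proof goes through the bilinear estimate \eqref{logfree}, which has no loss. The logarithm simply counts the scales of a Whitney decomposition.

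\subsection{Decoupling for the parabola}

Put $\gamma(t)=(t,t^2)$. The remaining result, \cite[Theorem 1.5]{CDW2}, extends the decoupling inequality of Bourgain and Demeter \cite{BD} to arcs of unequal lengths.

\begin{theorem}\label{parabola}
Let $A\ge1$ and $\varepsilon>0$. Divide $[0,1]$ into consecutive intervals $I_1,\ldots,I_N$ of length at least $\ell>0$. Let $f_n$ be a Schwartz function on $\R^2$ with Fourier support in the $A\ell^2$-neighborhood of $\gamma(I_n)$. Then
\[
 \Big\|\sum_nf_n\Big\|_6\le C_{A,\varepsilon}N^\varepsilon\Big(\sum_n\|f_n\|_6^2\Big)^{1/2}.
\]
\end{theorem}

For this theorem we keep the strategy of \cite{CDW1,CDW2} and only shorten its execution. For arcs of equal length, smaller losses are available by other methods; see \cite{Du} and the references there.

\subsection{Method and organization}

The proof of the abstract inequality in \cite{CDW2} starts from an identity for the square of $\Im\sum_{i<j}f_i\overline{f_j}$. It then integrates modulated copies of the family against a truncated Hilbert kernel twice, once to bound signed partial sums and once to reach the real part. It closes with an inequality for the best constant over all admissible families.

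We keep the identity, which is \eqref{expand}--\eqref{cancel} below, and replace the rest. Rotating one block of functions against another bounds the product of the two block sums. Repeated bisection bounds the full sum pointwise by such products. This step combines two familiar devices: following the larger half, which is the simplest case of the broad--narrow argument of Bourgain and Guth \cite{BG}, and cutting an initial segment into dyadic intervals, as in the Rademacher--Menshov theorem. The proof ends by absorbing a term into the left side, as do those in \cite{GPRY,CDW2}.

\smallskip

Section \ref{s2} is the complete proof of Theorem \ref{main}. Section \ref{s3} collects the cone geometry, with a separating plane in place of the determinants of \cite{CDW2}. Section \ref{s4} proves Corollary \ref{cor} and Theorem \ref{cone}, using the Whitney decomposition in the manner of Tao, Vargas and Vega \cite{TVV}. Section \ref{s5} treats the parabola. No result of \cite{CDW1,CDW2} is assumed in any proof.

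\smallskip

We write $U\ll V$ for $U\le CV$, where $C$ depends only on the parameters shown as subscripts, and $U\asymp V$ for $U\ll V\ll U$. For a set $E$ of indices, $|E|$ is its cardinality and
\[
 F_E=\sum_{n\in E}f_n,\qquad S_E=\Big(\sum_{n\in E}|f_n|^2\Big)^{1/2}.
\]
The sum of all the $f_n$ is denoted by $F$.

\subsection{AI usage} This note was written by Claude, an AI system.

\section{Proof of Theorem \ref{main}}\label{s2}

Let $J$ and $K$ be disjoint intervals of indices, with $J$ to the left of $K$. An index $n\in J\cup K$ cuts one of them in two. Let $\mathcal P_n$ consist of the three intervals, possibly empty, that remain when $n$ is deleted.

\begin{lemma}\label{bilinear}
If \eqref{hyp} holds, then
\[
 \|F_JF_K\|_2^2\le6\sum_{n\in J\cup K}\ \sum_{E\in\mathcal P_n}\|f_nF_E\|_2^2 .
\]
\end{lemma}

\begin{proof}
All indices in this proof lie in $J\cup K$. For $c\in\{\pm1,\pm\mathrm i\}$, put $g_n=f_n$ on $J$ and $g_n=cf_n$ on $K$. The $g_n$ also satisfy \eqref{hyp}. Set $a_{ij}=a_{ji}=\Im(g_i\overline{g_j})$ for $i<j$, and $V_c=\sum_{i<j}a_{ij}$. Two pairs of indices either meet or are disjoint, so
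\begin{equation}\label{expand}
 V_c^2=\sum_n\Big(\sum_{j\ne n}a_{nj}\Big)^2-\sum_{i<j}a_{ij}^2
 +2\sum_{i<j<k<l}(a_{ij}a_{kl}+a_{ik}a_{jl}+a_{il}a_{jk}).
\end{equation}
Expand the last three products using $2\Im z\Im z'=\Re(z\overline{z'}-zz')$. The alternating monomial $g_ig_k\overline{g_jg_l}$ occurs once with each sign, and we are left with
\begin{equation}\label{cancel}
 a_{ij}a_{kl}+a_{ik}a_{jl}+a_{il}a_{jk}
 =\Re\big(g_ig_l\overline{g_jg_k}-g_ig_j\overline{g_kg_l}\big).
\end{equation}
This has integral zero. Since $|\sum_{j\ne n}a_{nj}|\le\sum_{E\in\mathcal P_n}|f_nF_E|$, we get
\[
 \|V_c\|_2^2\le3\sum_n\sum_{E\in\mathcal P_n}\|f_nF_E\|_2^2 .
\]
On the other hand, $V_c=W+\Im(\overline c\,F_J\overline{F_K})$, where $W$ does not depend on $c$. The average of $V_c^2$ over the four values of $c$ is therefore $W^2+\frac12|F_JF_K|^2$, and the lemma follows.
\end{proof}

After appending zero functions, we may take $N=2^m$ with $m\ge1$. Repeated halving of $\{1,\ldots,N\}$ produces the dyadic intervals. Let $E^-,E^+$ be the halves of such an interval $E$, and put
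\[
 B=\Big(\sum_{E\text{ dyadic},\ |E|\ge2}|F_{E^-}F_{E^+}|^2\Big)^{1/2},
 \qquad M=\max_{k\le N}|f_1+\cdots+f_k|.
\]
The next lemma is a statement about $N$ arbitrary complex numbers.

\begin{lemma}\label{bisect}
At every point,
\[
 |F|^2\le S^2+3m^{1/2}B,\qquad M\le|F|+2m^{3/4}B^{1/2}.
\]
\end{lemma}

\begin{proof}
Consider a chain $\{1,\ldots,N\}=E_0\supset\cdots\supset E_m=\{n\}$ in which each interval is a half of the previous one. Put $x_s=|F_{E_s}|$ and $y_s=|F_{E_{s-1}\setminus E_s}|$. Then
\[
 |x_s-y_s|\le x_{s-1}\le x_s+y_s,\qquad\sum_{s=1}^m(x_sy_s)^2\le B^2 .
\]
If we always choose the half for which $x_s\ge y_s$, then $x_{s-1}^2\le x_s^2+3x_sy_s$. Summing in $s$ gives
\[
 |F|^2\le|f_n|^2+3\sum_sx_sy_s\le S^2+3m^{1/2}B .
\]
For an arbitrary chain, $x_s+y_s=|x_s-y_s|+2\min(x_s,y_s)\le x_{s-1}+2\sqrt{x_sy_s}$. Summing in $s$ now gives
\[
 |f_n|+\sum_sy_s\le|F|+2\sum_s\sqrt{x_sy_s}\le|F|+2m^{3/4}B^{1/2}.
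\]
The left side is at least $|f_1+\cdots+f_n|$, because $\{1,\ldots,n-1\}$ is a union of some of the disjoint sets $E_{s-1}\setminus E_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{bisect} gives $M^2\ll S^2+m^{3/2}B$. Apply Lemma \ref{bilinear} to the two halves of each dyadic interval. Every index lies in $m$ of the intervals being halved, and $|F_E|\le2M$ for every interval $E$. Hence
\[
 \|B\|_2^2\ll m\int_X S^2M^2\,d\mu\ll m\|S\|_4^4+m^{5/2}\|S\|_4^2\,\|B\|_2 .
\]
Since $\|B\|_2$ is finite, $\|B\|_2\ll m^{5/2}\|S\|_4^2$. Substituting this into the pointwise bounds for $|F|^2$ and $M^2$, we obtain
\[
 \|F\|_4^2\ll m^3\|S\|_4^2,\qquad\|M\|_4^2\ll m^4\|S\|_4^2 .\qedhere
\]
\end{proof}

\section{The geometry of the cone}\label{s3}

\subsection{A separating plane}

\begin{lemma}\label{plane}
In the setting of Corollary \ref{cor}, suppose that the intervals are at least $2w$ apart. Then \eqref{hyp} holds.
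\end{lemma}

\begin{proof}
Convolving with an approximate identity whose Fourier transform has compact support, and passing to the limit in $L^4$, we may assume that each $\wh f_n$ has compact support. For $p<q$, the linear form $\lambda(\xi)=\xi_3-(p+q)\xi_2+pq\,\xi_1$ satisfies
\[
 \lambda(\Phi(r,t,u))=r(t-p)(t-q)+u .
\]
Fix $i<j<k<l$. Choose $p,q$ at distance at least $w$ from $I_i,I_j,I_k,I_l$, so that $(p,q)$ contains $I_j,I_k$ and misses $I_i,I_l$. Then $q-p\ge4w$, so $|(t-p)(t-q)|\ge2w^2$ on all four intervals. By \eqref{sector}, $\lambda$ is negative on the Fourier supports of $f_j,f_k$ and positive on those of $f_i,f_l$. Thus $f_jf_k$ and $f_if_l$ have Fourier supports in opposite open half-spaces, and they are orthogonal. Letting $(p,q)$ contain $I_i,I_j$ instead shows that $f_if_j$ is orthogonal to $f_kf_l$.
\end{proof}

\subsection{Sums and differences of equal caps}\label{caps}

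Keep only those caps in Theorem \ref{cone} whose indices lie in one residue class modulo $4$. Relabel them in order as $\Omega_1,\Omega_2,\ldots$, with angular intervals $I_1,I_2,\ldots$. These intervals have length $\delta$, and consecutive ones are $3\delta$ apart. As in \cite[Section 3.3]{CDW2}, we use the form $Q(\xi)=\xi_1\xi_3-\xi_2^2$.

\begin{lemma}\label{form}
\textup{(a)} If $j\ne k$, then $\Omega_j-\Omega_k$ is disjoint from $\Omega_n-\Omega_n$ for every $n$.

\textup{(b)} If $i<j$ and $\zeta\in\Omega_i+\Omega_j$, then $Q(\zeta)\asymp(j-i)^2\delta^2$, and $\zeta_2/\zeta_1$ belongs to the convex hull of $I_i\cup I_j$.
\end{lemma}

\begin{proof}
Expanding, we find
\[
 Q\big(\Phi(r,t,u)\pm\Phi(r',t',u')\big)=\pm rr'(t-t')^2+(r\pm r')(u\pm u').
\]
For differences, the last term has size at most $2\delta^2$. So $-Q\le6\delta^2$ on $\Omega_n-\Omega_n$, while $-Q\ge7\delta^2$ on $\Omega_j-\Omega_k$. This proves (a). In (b), the last term has size at most $8\delta^2$ and $(t-t')^2\ge9\delta^2$, so $Q(\zeta)\asymp(t-t')^2\asymp(j-i)^2\delta^2$. Finally, $\zeta_2/\zeta_1=(rt+r't')/(r+r')$.
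\end{proof}

\section{Proof of the estimates for the cone}\label{s4}

\subsection{Proof of Corollary \ref{cor}}

Within a residue class of indices modulo $3$, the intervals are at least $2w$ apart. Apply Lemma \ref{plane} and Theorem \ref{main} to each class and add the three estimates.\qed

\subsection{Proof of Theorem \ref{cone}}

It suffices to treat one residue class modulo $4$, relabeled as in Subsection \ref{caps} and padded with zeros to have $2^m$ members, where $1\le m\ll1+\log N$. Lemma \ref{plane}, with $w=\delta$ and $a=1$, gives \eqref{hyp}. Lemma \ref{form}(a) gives $\int|f_n|^2f_j\overline{f_k}=0$ for $j\ne k$, so $\|f_nF_E\|_2^2=\sum_{j\in E}\|f_nf_j\|_2^2$. Lemma \ref{bilinear} therefore yields
\begin{equation}\label{logfree}
 \|F_JF_K\|_2^2\le6\|S_{J\cup K}\|_4^4
\end{equation}
for any two disjoint intervals of indices $J,K$.

Write $J\sim K$ if $J$ and $K$ are dyadic intervals of equal length, $J$ is to the left of $K$, and they are not adjacent although their parents are. Each dyadic interval occurs in at most three such pairs. Each $(i,j)$ with $j\ge i+2$ lies in exactly one product $J\times K$ with $J\sim K$, and then $|J|<j-i<4|J|$. Consequently,
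\[
 \Big|F^2-2\sum_{J\sim K}F_JF_K\Big|=\Big|\sum_nf_n^2+2\sum_nf_nf_{n+1}\Big|\le3S^2 .
\]
The Fourier supports of the products $F_JF_K$ have bounded overlap. Indeed, let $\zeta$ lie in one of them. By Lemma \ref{form}(b), the value $Q(\zeta)$ leaves $O(1)$ choices for $|J|$, and then $\zeta_2/\zeta_1$ leaves $O(1)$ choices for $(J,K)$. By Plancherel's theorem and \eqref{logfree},
\[
 \|F\|_4^4\ll\|S\|_4^4+\sum_{J\sim K}\|F_JF_K\|_2^2
 \ll\|S\|_4^4+\int S^2\sum_{J\sim K}S_{J\cup K}^2\ll m\|S\|_4^4 .
\]
This proves the theorem.\qed

\section{Proof of Theorem \ref{parabola}}\label{s5}

The two lemmas and the recurrence below are versions of those in \cite[Section 5]{CDW2}. We separate the intervals at the outset and balance the blocks by mass. This removes the correction of approximate moment equations, the distinction between near and far pairs, and the pigeonholing of norms.

Put $\tau=A\ell^2$ and $\rho=10\sqrt\tau$. After splitting the indices into $O(\sqrt A)$ residue classes and relabeling, we may assume that the intervals are at least $\rho$ apart. We may also assume that there are at least two of them, so that $\rho\le1$ and $\tau\le\rho/100$.

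\subsection{Two estimates for blocks}

Let $E_1,\ldots,E_h$ be disjoint intervals of indices, listed from left to right, and put
\[
 G_j=F_{E_j},\qquad O_j=|G_j|^2-S_{E_j}^2 .
\]

\begin{lemma}\label{triples}
We have $\|\sum_jG_j\|_6^6\le6h\,\|\sum_j|G_j|^2\|_3^3$.
\end{lemma}

\begin{proof}
Expand $(\sum_jG_j)^3$ in the products $G_aG_bG_c$ with $a\le b\le c$, each of which occurs at most six times. Group them by the value of $a-b+c\in\{1,\ldots,h\}$. By Cauchy--Schwarz, it suffices to show that distinct products in one group have disjoint Fourier supports.

Suppose that $(a,b,c)\ne(a',b',c')$ are in the same group and share a frequency. Then there are parameters $x_1\le x_2\le x_3$ and $y_1\le y_2\le y_3$ in $[0,1]$, taken from the respective blocks, with $|\sum\gamma(y_i)-\sum\gamma(x_i)|\le6\tau$. Put $d_i=y_i-x_i$ and $s_i=x_i+y_i$. Both $|\sum d_i|$ and $|\sum d_is_i|$ are at most $6\tau$, so
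\begin{equation}\label{moments}
 |d_3(s_3-s_2)-d_1(s_2-s_1)|=\Big|\sum_id_i(s_i-s_2)\Big|\le18\tau .
\end{equation}
The integers $a'-a$, $b-b'$, $c'-c$ add up to zero and do not all vanish. Hence one of $d_1,-d_2,d_3$ is at least $\rho$, and another is at most $-\rho$. As $|\sum d_i|\le6\tau\le\rho$, in every case $d_1$ and $d_3$ have opposite signs and size at least $\rho$. Since $s_1\le s_2\le s_3$, the left side of \eqref{moments} is then at least
\[
 \rho(s_3-s_1)\ge\rho\,|d_3-d_1|\ge2\rho^2=200\tau,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{sectors}
For every $\eta>0$, we have $\|\sum_jO_j\|_3^3\ll_\eta h^{1+\eta}\sum_j\|O_j\|_3^3$.
\end{lemma}

\begin{proof}
Let $[\alpha_j,\beta_j]$ be the closed convex hull of $\bigcup_{n\in E_j}I_n$. Every frequency of $O_j$ has the form $\xi=(v-u)(1,u+v)+e$, where $u,v\in[\alpha_j,\beta_j]$, $|v-u|\ge\rho$ and $|e|\le2\tau$. Thus $2\alpha_j+\rho\le u+v\le2\beta_j-\rho$ and
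\[
 \Big|\frac{\xi_2}{\xi_1}-(u+v)\Big|\le\frac{6\tau}{\rho-2\tau}<\rho .
\]
So $O_j=P_jO_j$, where $P_j$ is the Fourier projection to $\{2\alpha_j<\xi_2/\xi_1<2\beta_j\}$. These double sectors are disjoint. By M.~Riesz's theorem, Fourier projections to half-planes are uniformly bounded on $L^p$ for each $1<p<\infty$, and hence so are the $P_j$.

The map $(u_j)\mapsto\sum_jP_ju_j$ therefore has norm at most $1$ from $\ell^2(L^2)$ to $L^2$, and norm $O_p(h^{1-1/p})$ from $\ell^p(L^p)$ to $L^p$. For $p>3$, the Riesz--Thorin theorem bounds the cube of its norm from $\ell^3(L^3)$ to $L^3$ by $O_p(h^{1+1/(p-2)})$. Take $p$ large.
\end{proof}

\subsection{The recurrence}

Write $\sigma(E)=\sum_{n\in E}\|f_n\|_6^2$. For real $x\ge1$, let $D(x)\ge1$ be the least number such that $\|F_E\|_6^6\le D(x)\sigma(E)^3$ for all intervals of indices with $|E|\le x$. By Cauchy--Schwarz, $D(x)\le x^3$.

Let $0<\eta\le1$ and $x\ge L\ge2$. Take $E$ with $|E|\le x$, and normalize so that $\sigma(E)=1$. Give the index $n$ the weight $\|f_n\|_6^2+1/x$, so that $E$ has weight at most $2$. Cut $E$ from left to right into blocks $E_j$, each time taking the longest block of weight at most $1/L$, or a single index if there is none. Two consecutive blocks together weigh more than $1/L$, so there are $h\ll L$ blocks.

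If $E_j$ is a single index, then $O_j=0$. Otherwise $|E_j|\le x/L$ and $\sigma(E_j)\le1/L$, which gives
\[
 \|O_j\|_3\le\|G_j\|_6^2+\sigma(E_j)\le2L^{-1}D(x/L)^{1/3}.
\]
Since $\sum_j|G_j|^2=S_E^2+\sum_jO_j$ and $\|S_E^2\|_3\le1$, Lemmas \ref{triples} and \ref{sectors} give
\[
 D(x)\le C_\eta\big(L+L^\eta D(x/L)\big).
\]
Fix $L$ with $L^\eta\ge2C_\eta$. The bound $D(x)\le L^3x^{2\eta}$ holds for $x<L$, and the recurrence carries it from $x/L$ to $x$. It therefore holds for all $x\ge1$. Taking $x=N$ and $\eta=\min(1,3\varepsilon)$ proves Theorem \ref{parabola}.\qed

\end{document}
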